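\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A first-moment proof of the Tur\'an theorem\\ for unavoidable subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with red and blue edges is \emph{$\ep$-balanced} if each color accounts for at least an $\ep$-fraction of the edges. M\"uyesser and Tait bounded the edge density that forces an unavoidable color pattern in such a graph in terms of the corresponding Ramsey function. We prove their theorem, with explicit constants, by computing one expectation: that of the product of the numbers of red and blue edges in a random clique. No variance estimate or concentration inequality is needed. We also observe that the constant in the theorem cannot be made absolute.
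\end{abstract}

\section{Introduction}

By Ramsey's theorem, a large complete graph whose edges are colored red and blue contains a large monochromatic clique. If both colors are used often, it must contain a two-colored pattern as well. Say that a red-blue edge-colored graph $G$ is \emph{$\ep$-balanced} if it has at least $\ep\cdot e(G)$ edges of each color. An \emph{unavoidable $t$-graph} is a red-blue colored $K_{2t}$ in which the edges of one color form either a single $K_t$ or two vertex-disjoint copies of $K_t$.

Settling a conjecture of Bollob\'as, Cutler and Mont\'agh \cite{CM} proved that for all $\ep\in(0,1/2]$ and $t\in\mathbb{N}$ there is a least positive integer $R(\ep,t)$ such that every $\ep$-balanced complete graph on at least $R(\ep,t)$ vertices contains an unavoidable $t$-graph. Fox and Sudakov \cite{FS} showed that $R(\ep,t)=(1/\ep)^{\Theta(t)}$. Colorings in which one color has subquadratically many edges were treated by Caro, Hansberg and Montejano \cite{CHM} and by Gir\~ao and Narayanan \cite{GN}, and colorings with more colors by Bowen, Lamaison and M\"uyesser \cite{BLM}.

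M\"uyesser and Tait \cite{MT} extended the problem to host graphs that are dense but not complete. The purpose of this note is to give a short proof of their main result.

\begin{theorem}[M\"uyesser--Tait {\cite[Theorem 1.1]{MT}}]\label{thm:main}
For all $0<\ep'<\ep\le 1/2$ there is a constant $K=K(\ep,\ep')$ such that the following holds for every $t\in\mathbb{N}$. If $n$ is sufficiently large, then every $\ep$-balanced $n$-vertex graph with at least
\[
\left(1-\frac{1}{K\cdot R(\ep',t)}\right)\binom n2
\]
edges contains an unavoidable $t$-graph.
\end{theorem}

Our proof shows that one may take $K=60/\eta^2$, and that $n\ge K\cdot R(\ep',t)$ suffices, where
\[
\eta:=\ep(1-\ep)-\ep'(1-\ep')\in(0,1/4).
\]

As in \cite{MT}, we look for a large $\ep'$-balanced clique by sampling vertices and deleting both ends of every non-edge. This is an instance of the alteration method \cite[Chapter 3]{AS}. The clique has to be large, have many red edges, and have many blue edges. To obtain these three properties at once, the proof in \cite{MT} shows that each of them is likely. It uses the inequalities of Markov and Chernoff for the size, and a variance estimate and Chebyshev's inequality for each color.

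The new step here is to \emph{multiply} the two edge counts. If a fraction $\alpha$ of the edges of a graph is red, then the graph is $\ep'$-balanced exactly when
\begin{equation}\label{eq:product}
\alpha(1-\alpha)\ge \ep'(1-\ep').
\end{equation}
Thus a single lower bound on the product controls both colors. The product counts pairs consisting of a red edge and a blue edge, so its mean is easy to estimate. No property has to be likely, and one outcome that is as good as the average is enough.

\subsection*{Organization}
Section \ref{sec:proof} contains the whole proof of Theorem \ref{thm:main}. In Section \ref{sec:discussion}, which is not needed for that proof, we answer two questions from \cite{MT} about the constants. We write $e_R(\cdot)$ and $e_B(\cdot)$ for the numbers of red and blue edges, and $\eta$ always has the meaning above.

\section{Finding a balanced clique}\label{sec:proof}

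The following is an explicit form of \cite[Lemma 2.1]{MT}.

\begin{lemma}\label{lem:main}
Let $0<\ep'<\ep\le1/2$, let $m\ge 2/\eta$ be an integer, and let $k\ge 20m/\eta$. If $G$ is an $\ep$-balanced graph with $n\ge k$ vertices and at least $(1-\frac1k)\binom n2$ edges, then $G$ has an $\ep'$-balanced clique with at least $3m/4$ vertices.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Lemma \ref{lem:main}]
Let $r:=R(\ep',t)$ and $K:=60/\eta^2$. Put $m:=\lceil 2r/\eta\rceil$ and $k:=Kr$. Then $m\le 3r/\eta$, so $k\ge 20m/\eta$. For $n\ge k$, the lemma gives an $\ep'$-balanced clique with at least $3m/4\ge r$ vertices. This clique contains an unavoidable $t$-graph by the definition of $r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Choose vertices $x_1,\dots,x_m$ of $G$ uniformly and independently. For $i\ne j$, the probability that $x_i$ and $x_j$ are non-adjacent (which includes the case $x_i=x_j$) is
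\[
\delta:=1-\frac{2e(G)}{n^2}\le\frac1k+\frac1n\le\frac{\eta}{10m}.
\]
Discard the index $i$ if $x_i$ is non-adjacent to $x_j$ for some $j\neq i$. This happens with probability at most $(m-1)\delta$. The vertices with undiscarded indices are distinct and form a clique $T$. Define
\[
X:=\frac{e_R(T)\,e_B(T)}{\binom m2^2}
\qquad\text{and}\qquad
D:=1-\frac{|T|}{m}.
\]
As $D$ is the fraction of indices that are discarded, $\E[D]\le m\delta$.

To bound $\E[X]$, fix two disjoint pairs of indices $\{a,b\}$ and $\{c,d\}$. The events that $x_ax_b$ is a red edge and that $x_cx_d$ is a blue edge are independent. Since $G$ is $\ep$-balanced, both occur with probability at least $\ep(1-\ep)(1-\delta)^2\ge\ep(1-\ep)-\delta$. Subtracting $(m-1)\delta$ for each of the four indices, we see that $x_ax_b$ is a red edge \emph{of $T$} and $x_cx_d$ is a blue edge \emph{of $T$} with probability at least $\ep(1-\ep)-4m\delta$.

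There are $\binom m2\binom{m-2}2\ge(1-\frac4m)\binom m2^2$ choices of $(\{a,b\},\{c,d\})$, and $e_R(T)e_B(T)$ is at least the number of choices for which this happens. Using $m\geq 4$ and $\ep(1-\ep)\le 1/4$, we get
\[
\E[X-D]\ \ge\ \Big(1-\frac4m\Big)\big(\ep(1-\ep)-4m\delta\big)-m\delta
\ \ge\ \ep(1-\ep)-\frac1m-5m\delta\ \ge\ \ep'(1-\ep'),
\]
where the last step holds because $1/m$ and $5m\delta$ are each at most $\eta/2$.

Fix an outcome with $X-D\ge\ep'(1-\ep')$. Then $X>0$, so $T$ has edges. Let $\alpha$ be the fraction of them that are red. Since $e(T)\le\binom m2$,
\[
\ep'(1-\ep')+D\ \le\ X\ \le\ \alpha(1-\alpha)\ \le\ \frac14 .
\]
Hence $T$ is $\ep'$-balanced by \eqref{eq:product}, and $D\le 1/4$, that is, $|T|\ge 3m/4$.
\end{proof}

\section{Discussion}\label{sec:discussion}

M\"uyesser and Tait asked whether $K$ can be made independent of $\ep$ and $\ep'$. They also asked whether large $\ep$-balanced graphs of density $1-\frac1k$ must have $\ep'$-balanced cliques with $(1-o(1))k$ vertices. One construction shows that both answers are negative.

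\begin{proposition}\label{prop:sharp}
Let $0<\ep\le1/5$ and $\ep'=\ep/2$.
\begin{enumerate}
\item[(a)] Let $k=q/\ep^2$, where $q$ is any positive integer. For all large $n$ there is an $\ep$-balanced $n$-vertex graph with at least $(1-\frac1k)\binom n2$ edges whose $\ep'$-balanced cliques all have at most $4\ep k$ vertices.
\item[(b)] If Theorem \ref{thm:main} holds for $t=2$ with the constant $K$, then $K>1/(5\ep)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $A$ be the union of $q$ disjoint independent sets, each with $\lfloor\ep n/q\rfloor$ of the $n$ vertices. Make every other pair of vertices an edge, red if it meets $A$ and blue otherwise. There are $q\binom{\lfloor \ep n/q\rfloor}{2}\le\frac1k\binom n2$ non-edges. The red and blue densities are at least $2\ep(1-\ep)-o(1)$ and $(1-\ep)^2-o(1)$, so the graph is $\ep$-balanced for large $n$. A clique on $s$ vertices meets $A$ in at most $q$ vertices, so it has at most $q(s-1)$ red edges. If it is $\ep'$-balanced, then $s\le 2q/\ep'=4\ep k$.

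(b) Take $q=1$. Every $K_4$ in the graph above then has zero or three red edges, so it is not an unavoidable $2$-graph. Hence $K\cdot R(\ep',2)>1/\ep^2$, and it suffices to show that $R(\ep',2)\le\lfloor4/\ep\rfloor+1\le5/\ep$. Up to the constant, this bound is due to Gir\~ao and Narayanan \cite{GN}. We include a proof.

Consider a red-blue $K_N$ with $N>4/\ep\ge20$ and no unavoidable $2$-graph. Every red-blue $K_{20}$ contains a monochromatic $K_4$ \cite{ES}, so by symmetry there is a maximal blue clique $Q$ with $|Q|\ge4$. Each vertex outside $Q$ sends a red edge to $Q$. It therefore sends at most one blue edge to $Q$, as otherwise some $K_4$ has exactly one red edge. Two vertices $u,v\notin Q$ would thus have two common red neighbors $x,y\in Q$. The blue edges on $\{u,v,x,y\}$ would be $xy$ and possibly $uv$, giving an unavoidable $2$-graph. So at most one vertex lies outside $Q$, and the fraction of red edges is at most $2/N<\ep'$.
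\end{proof}

For $\ep\le 1/5$ and $\ep'=\ep/2$, Lemma \ref{lem:main} matches part (b) up to an absolute factor. The case $t=1$ is trivial, so let $t\ge2$. Coloring a spanning star of $K_{\lfloor4/\ep\rfloor}$ red and all other edges blue shows that $r:=R(\ep',t)>4/\ep$. Since $\eta\ge\ep/8$, the lemma applies with $m=4r$ and $k=640r/\ep$. The best possible value of $K(\ep,\ep/2)$ is therefore $\Theta(1/\ep)$.

The lower bound in part (b) relies on $t=2$. We do not know whether an absolute constant suffices when $t\ge3$.

\end{document}
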